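\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}

\title[A short proof of the Browning--Sawin conjecture]{A short proof of the Browning--Sawin conjecture on hypersurfaces with sign coefficients}
\author{Claude}
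\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ono and Swaminathan proved that a random form of degree $d$ in $n+1$ variables with
coefficients $\pm1$ is singular with probability $O_n(d^{-1/2})$, which settled a conjecture
of Browning and Sawin. We give a short proof of this bound by induction on $n$. Smoothness of
one hyperplane section forces the critical locus to be finite, and this replaces the sieve on
the partial derivatives. A separate argument sharpens their exponential bounds for
positive-dimensional singular loci and for reducibility over $\C$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The singular forms of a given degree are the zeros of the discriminant, so a form whose
coefficients are independent Gaussians is almost surely smooth. This reasoning says nothing
about coefficients drawn from $\{-1,1\}$, since the discriminant has large enough degree to
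vanish at every vertex of the cube. Browning and Sawin \cite{BS} conjectured that smoothness
is nevertheless typical in large degree, and Ono and Swaminathan \cite{OS} recently proved
this with a power saving. The purpose of this note is to give a simpler proof of their theorem.

For integers $n\geq1$ and $d\geq3$, consider the random form
\begin{equation}\label{eq:model}
 f\coloneqq\sum_{\alpha_0+\cdots+\alpha_n=d}\eps_\alpha\,x_0^{\alpha_0}\cdots x_n^{\alpha_n},
\end{equation}
where the $\eps_\alpha$ are independent and uniform in $\{-1,1\}$. A \emph{singular point} of
a form is a common projective zero of the form and its first partial derivatives. By the
Jacobian criterion, the subscheme $X_f\subset\PP^n_\C$ cut out by $f$ is smooth exactly when
the set $\Sing X_f$ of complex singular points is empty.

\begin{conjecture}[Browning--Sawin {\cite[Conjecture~1.3]{BS}}]
If $n\geq2$ is fixed, then $\Prob(X_f\text{ is smooth})\to1$ as $d\to\infty$.
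\end{conjecture}

The conjecture is a consequence of the following theorem, which we reprove in full.

\begin{theorem}[Ono--Swaminathan {\cite[Theorem~1.1]{OS}}]\label{thm:main}
Given $n\geq1$, there exists $C_n>0$ such that
\[
 \Prob(X_f\text{ is singular})\leq C_nd^{-1/2}\qquad\text{for all }d\geq3.
\]
\end{theorem}

\begin{remark}
When $n=1$, the probability is $O(d^{-2})$ by work of Peled, Sen, and Zeitouni \cite{PSZ}. We
do not use this, as our induction starts from the trivial case $n=0$.
\end{remark}

The sieve that we avoid is also the source of the exponential estimates in \cite{OS}. A direct
argument over $\C$ gives them in a stronger form.

\begin{theorem}\label{thm:positive}
If $n\geq1$ and $d\geq3$, then
\[
 \Prob(\dim\Sing X_f\geq1)\leq\frac{n(n+1)d^{n-1}}{2^{d+1}}.
\]
\end{theorem}

\begin{corollary}\label{cor:absolute}
If $n\geq3$ and $d\geq3$, then $f$ is reducible over $\C$ with probability at most
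$n(n+1)d^{n-1}/2^{d+1}$.
\end{corollary}

\begin{remark}
In \cite[Theorem~1.3 and Corollary~1.4]{OS}, the denominator is
$2^{\lfloor(d-1)/3\rfloor+1}$. We gain by substituting an integer for one variable, a device
that Bary-Soroker and Kozma \cite{BSK} used for irreducibility over $\Q$. These two results
play no part in the proof of Theorem~\ref{thm:main}.
\end{remark}

\subsection*{Strategy of proof}
As in \cite{OS}, we reduce modulo a prime $p$ of size about $\sqrt d$ and follow Poonen
\cite{Poo} in separating points of small and large degree. We keep two further ingredients of
that proof. One is a Fourier estimate for sign sums due to He, Pham, and Xu \cite{HPX}. The
other is Poonen's observation that $p$th powers change the values of a polynomial without
changing its critical points.

To exploit the latter, one must know that there are few critical points. In
\cite[Section~5]{OS}, this is shown by giving each partial derivative its own block of
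coefficients, revealing the blocks in turn, and controlling the irreducible components of all
the intermediate intersections. Our main point is that the theorem in dimension $n-1$, proved
modulo $p$, already does this job. If $p\nmid d$ and the section $x_0=0$ is smooth, then the
critical locus misses that hyperplane. It is therefore finite, and the classical B\'ezout
theorem counts it. The section is again a random sign form, so it is rarely singular by
induction. Kozma and Zeitouni \cite[Section~3]{KZ} used coordinate hyperplanes in the same way
to exclude curves of common zeros of independent sign polynomials over $\C$.

Two more changes shorten the rest. First, we measure a point by the largest degree of a single
coordinate. Every linear independence statement then concerns a polynomial in one variable,
and the first-order algebras and filtrations of \cite[Section~4]{OS} are not needed. Second,
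we apply the Fourier estimate to points of large degree too. One concentration lemma then
suffices, and the cutoff between the two ranges is the constant $4n+2$ instead of a multiple
of $\log d$.

Section~\ref{sec:reduction} chooses the prime and bounds the critical locus, and
Section~\ref{sec:concentration} proves the Fourier estimate. The two ranges of degrees occupy
Sections~\ref{sec:small} and~\ref{sec:large}. Section~\ref{sec:proofs} completes the
induction and proves the exponential bounds.

\section{Reduction modulo a prime and the hyperplane at infinity}\label{sec:reduction}

In proving Theorem~\ref{thm:main}, we may assume that $d$ is large in terms of $n$, since
bounded $d$ can be absorbed into $C_n$. All implied constants depend only on $n$.

By Bertrand's postulate, each of the intervals $(\sqrt d,2\sqrt d]$ and $(2\sqrt d,4\sqrt d]$
contains a prime. The product of these two primes exceeds $d$, so they cannot both divide $d$.
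We may thus fix an odd prime $p$, depending only on $d$, with
\begin{equation}\label{eq:prime}
 \sqrt d<p\leq4\sqrt d\qquad\text{and}\qquad p\nmid d.
\end{equation}
Put $k\coloneqq\overline{\F}_p$, and let $\sigma_n$ be the probability that the reduction of
$f$ has a singular point in $\PP^n(k)$. We allow $n=0$ here. In that case $f=\pm x_0^d$, and
so $\sigma_0=0$.

\begin{lemma}\label{lem:reduction}
We have $\Prob(X_f\text{ is singular})\leq\sigma_n$.
\end{lemma}
\begin{proof}
If $X_f$ is singular, the Nullstellensatz provides a singular point with coordinates in a
number field. Choose a prime $\mathfrak p$ of that field above $p$, and divide by a coordinate
of least $\mathfrak p$-adic valuation. The coordinates are now $\mathfrak p$-integral and one
of them is $1$, so they reduce to a singular point in $\PP^n(k)$.
\end{proof}

Until Theorem~\ref{thm:main} is proved, we regard $f$ as a form over $\F_p$. Set
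\[
 f_\infty\coloneqq f(0,x_1,\ldots,x_n),\qquad g\coloneqq f(1,y_1,\ldots,y_n).
\]
Then $f_\infty$ is distributed as \eqref{eq:model} with $n-1$ in place of $n$, while $g$ is
the sum of all monomials of degree at most $d$ with independent uniform signs. The
\emph{critical locus} of $g$ is
\[
 W\coloneqq\{a\in k^n:\del_1g(a)=\cdots=\del_ng(a)=0\}.
\]
We say that $g$ is \emph{singular at $a$} if $a\in W$ and $g(a)=0$. This holds whenever
$[1:a]$ is a singular point of $f$. The next lemma is what makes the induction work.

\begin{lemma}\label{lem:infinity}
Suppose that $f_\infty$ has no singular point in $\PP^{n-1}(k)$. Then $f$ has no singular
point on the hyperplane $x_0=0$, and $\#W\leq d^n$.
\end{lemma}
\begin{proof}
Let $Z\subset\PP^n(k)$ be the common zero set of the $n$ forms
$\del f/\del x_1,\ldots,\del f/\del x_n$. It contains every singular point of $f$, and its
part in the chart $x_0=1$ is $W$. At a point of $Z$ with $x_0=0$, all partial derivatives of
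$f_\infty$ would vanish. Since $p\nmid d$, Euler's identity
$d\cdot f_\infty=\sum_ix_i\,\del f_\infty/\del x_i$ would make this a singular point of
$f_\infty$. Hence $Z$ misses the hyperplane $x_0=0$. A projective variety of positive
dimension meets every hyperplane \cite[Chapter~I, Theorem~7.2]{Hartshorne}, so $Z$ is finite.
By B\'ezout's theorem \cite[Proposition~8.4]{Fulton}, a finite intersection of $n$
hypersurfaces of degree $d-1$ in $\PP^n$ has at most $(d-1)^n$ points.
\end{proof}

\section{A concentration estimate for sign sums}\label{sec:concentration}

Both ranges of degrees are handled by the lemma below. The argument is that of He, Pham, and
Xu \cite[proof of Proposition~3.3]{HPX}, as adapted in \cite[Lemmas~3.2 and~3.3]{OS}. The only
change is that our independent families need not span, which matters in
Section~\ref{sec:large}.

\begin{lemma}\label{lem:fourier}
Let $u,v_1,\ldots,v_M$ lie in an $\F_p$-vector space $V$. Let $I_1,\ldots,I_K$, with $K\geq1$,
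be disjoint $L$-element subsets of $\{1,\ldots,M\}$ such that each family $(v_j)_{j\in I_h}$
is linearly independent. Then independent uniform signs $\eps_j$ satisfy
\[
 \Prob\Bigl(\sum_{j=1}^M\eps_jv_j=u\Bigr)\leq\Bigl(\frac1p+\frac1{\sqrt K}\Bigr)^L.
\]
\end{lemma}
\begin{proof}
Passing to the span of the given vectors, we may assume that $V$ is finite. Let
$\xi\colon V\to\F_p$ be a uniformly random linear map, and put
$F_h\coloneqq\prod_{j\in I_h}|\cos(2\pi\xi(v_j)/p)|$. Fourier inversion and the inequality of
arithmetic and geometric means give
\[
 \Prob\Bigl(\sum_j\eps_jv_j=u\Bigr)
 =\E\Bigl[e^{-2\pi i\xi(u)/p}\prod_{j=1}^M\cos\frac{2\pi\xi(v_j)}p\Bigr]
 \leq\E[F_1\cdots F_K]\leq\frac1K\sum_{h=1}^K\E[F_h^K].
\]
For each $h$, the values $\xi(v_j)$ with $j\in I_h$ are independent and uniform in $\F_p$.
Thus $\E[F_h^K]=\theta^L$, where $\theta$ is the mean of $|\cos(2\pi b/p)|^K$ over $b\in\F_p$.
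Substituting $r\equiv2b\pmod p$, and using
$\cos\pi x\leq e^{-\pi^2x^2/2}\leq e^{-\pi x^2}$ for $|x|\leq1/2$, we find
\[
 \theta=\frac1p\sum_{|r|<p/2}\Bigl(\cos\frac{\pi r}p\Bigr)^K
 \leq\frac1p+\int_{-\infty}^\infty e^{-\pi Kx^2}\,dx=\frac1p+\frac1{\sqrt K}.\qedhere
\]
\end{proof}

\section{Points of small degree}\label{sec:small}

We define the \emph{degree} of a point $a\in k^n$, and the cutoff, by
\[
 \deg a\coloneqq\max_{1\leq i\leq n}[\F_p(a_i):\F_p],\qquad R\coloneqq4n+2.
\]
Points of degree at most $R$ are few enough for a union bound. As in \cite[Lemma~4.3]{OS}, we
produce disjoint sets of monomials by shifting one set by powers of a nonzero coordinate.

\begin{proposition}\label{prop:small}
The probability that $g$ is singular at some point of degree at most $R$ is $O(d^{-1/2})$.
\end{proposition}
\begin{proof}
The origin is never singular, because $g(0)=\pm1$. Fix $a\neq0$ of degree $e\leq R$. Some
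nonzero coordinate of $a$ has degree $e$ over $\F_p$, and by symmetry we may take it to be
$a_1$. Singularity at $a$ means that $J(g)=0$, where $J$ is the $\F_p$-linear map
\[
 J\colon\F_p[y_1,\ldots,y_n]\to k^{n+1},\qquad
 J(q)\coloneqq\bigl(q(a),\del_1q(a),\ldots,\del_nq(a)\bigr).
\]
Put $K\coloneqq\lfloor d/(2e)\rfloor$. For $0\leq h<K$, consider the $(n+1)e$ monomials
\[
 y_1^{2eh+j}\quad(0\leq j<2e),\qquad\quad y_1^{2eh+j}y_i\quad(0\leq j<e,\ 2\leq i\leq n).
\]
They have degree at most $d$, and different values of $h$ give disjoint sets.

We claim that $J$ maps each set to a linearly independent family. An $\F_p$-linear combination
of the $h$th set has the shape
\[
 q=y_1^{2eh}\Bigl(A(y_1)+\sum_{i=2}^ny_iB_i(y_1)\Bigr),\qquad\deg A<2e,\quad\deg B_i<e.
\]
Suppose that $J(q)=0$. As $a_1\neq0$, the equation $\del_iq(a)=0$ gives $B_i(a_1)=0$ for
$i\geq2$, whence $B_i=0$. The equations $q(a)=\del_1q(a)=0$ now give $A(a_1)=A'(a_1)=0$. All
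$e$ conjugates of $a_1$ are then multiple roots of $A$, so $A=0$. This proves the claim.

Since $K\gg d\gg p^2$, Lemma~\ref{lem:fourier} applied to the images of the monomials of $g$
yields $\Prob(J(g)=0)\ll p^{-(n+1)e}$. The number of points of degree $e$ is at most
$(p+\cdots+p^e)^n\leq2^np^{ne}$. The total probability is therefore
$\ll\sum_{e=1}^Rp^{-e}\ll d^{-1/2}$.
\end{proof}

\section{Points of large degree}\label{sec:large}

For the remaining points we take a union bound over $W$ alone. This is possible because some
of the signs have no influence on $W$ (compare \cite[Lemma~2.6]{Poo} and
\cite[Proposition~5.3]{OS}).

\begin{proposition}\label{prop:large}
The probability that $\#W\leq d^n$ and $g$ is singular at some point of degree greater than
$R$ is $O(d^{-1/2})$.
\end{proposition}
\begin{proof}
Write $g=U+H$, where $H$ consists of the terms in which every exponent is divisible by $p$.
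Then $U$ and $H$ are independent. All partial derivatives of $H$ are zero, so $U$ determines
$W$. Condition on any $U$ for which $\#W\leq d^n$.

Fix $a\in W$ with $\deg a>R$. By symmetry, we may suppose that $a_1$ has degree greater than
$R$ over $\F_p$. So does its conjugate $b\coloneqq a_1^p$, and hence any $R$ consecutive powers
of $b$ are linearly independent over $\F_p$. The monomials $y_1^{pj}$ of $H$, for
$0\leq j\leq d/p$, take the values $b^j$ at $a$. They supply $K\coloneqq\lfloor d/(pR)\rfloor$
disjoint runs of $R$ consecutive powers, and $K\gg\sqrt d$ by \eqref{eq:prime}.
Lemma~\ref{lem:fourier}, with $V=k$ and $L=R$, gives
\[
 \Prob\bigl(H(a)=-U(a)\bigm|U\bigr)\leq\Bigl(\frac1p+\frac1{\sqrt K}\Bigr)^R
 \ll d^{-R/4}=d^{-n-1/2}.
\]
There are at most $d^n$ choices of $a$. Summing over them and averaging over $U$ finishes the
proof.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

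\subsection{The smoothness bound}
It remains to assemble the induction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The form $f_\infty$ has a singular point over $k$ with probability $\sigma_{n-1}$. If it has
none but $f$ has one, then Lemma~\ref{lem:infinity} shows that $\#W\leq d^n$ and that $g$ is
singular at some point of $k^n$. By Propositions~\ref{prop:small} and~\ref{prop:large},
\[
 \sigma_n\leq\sigma_{n-1}+O_n(d^{-1/2}).
\]
The prime $p$ is the same in every dimension and $\sigma_0=0$, so $\sigma_n=O_n(d^{-1/2})$ by
induction. Now apply Lemma~\ref{lem:reduction}.
\end{proof}

\subsection{The exponential bounds}
We return to characteristic zero. The argument is independent of the preceding sections, and
rests on two classical facts.
\begin{enumerate}
\item \emph{Perron's theorem} \cite[Theorem~1.1]{Ploski}. If
$\phi_0,\ldots,\phi_m\in\C[z_1,\ldots,z_m]$ are nonconstant and have degree at most $d$, then
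$Q(\phi_0,\ldots,\phi_m)=0$ for some nonzero polynomial $Q$ of degree at most $d^m$.
\item \emph{The Schwartz--Zippel lemma} \cite[Lemma~1]{Schwartz}. If $c_0,\ldots,c_m$ are
independent, and each is uniform on a finite set of at least $N$ complex numbers, then a
nonzero polynomial $Q$ vanishes at $(c_0,\ldots,c_m)$ with probability at most $(\deg Q)/N$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
For $n=1$ the set $X_f$ is finite, so assume that $m\coloneqq n-1\geq1$. If $\Sing X_f$ is
infinite, then some ratio $x_j/x_i$ with $i<j$ takes infinitely many values on
$\Sing X_f\cap\{x_i\neq0\}$. The set of these values is constructible, and so it omits only
finitely many complex numbers. There are finitely many sign forms for the given $n$ and $d$.
We can therefore fix an integer $\tau\geq2$ such that every form with infinite singular locus
has a singular point with $x_j=\tau x_i\neq0$ for some $i<j$. There are $n(n+1)/2$ pairs, so
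by symmetry it suffices to show that $f$ has a singular point of the shape $[1:\tau:z]$ with
probability at most $d^m2^{-d}$.

Write
\[
 f(1,\tau,z_1,\ldots,z_m)=c_0+c_1z_1+\cdots+c_mz_m+G(z),
\]
where $G$ collects the terms of degree at least two. Then $c_0,\ldots,c_m,G$ involve disjoint
sets of signs and are independent. Each $c_i$ is a signed sum of at least $d$ consecutive
powers of $\tau$. Different signs give different sums because $\tau\geq2$, so $c_i$ is uniform
on a set of at least $2^d$ integers.

Condition on $G$, and put
\[
 \phi_0\coloneqq\sum_{i=1}^mz_i\,\del_iG-G,\qquad\phi_i\coloneqq-\del_iG\quad(1\leq i\leq m).
\]
These polynomials have degree at most $d$, and they are nonconstant because every $z_i^d$
occurs in $G$. Let $Q$ be a relation among them given by Perron's theorem. If $[1:\tau:z]$ is
singular, then $c_i=\phi_i(z)$ for $0\leq i\leq m$, and so $Q(c_0,\ldots,c_m)=0$. By the
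Schwartz--Zippel lemma, this has probability at most $d^m2^{-d}$.
\end{proof}

The corollary follows by the usual intersection argument, as in \cite{Poo,OS}.

\begin{proof}[Proof of Corollary~\ref{cor:absolute}]
If $f$ is reducible over $\C$, then $f=AB$ for nonconstant forms $A$ and $B$. By the product
rule, $\Sing X_f$ contains the set $A=B=0$, whose dimension is at least $n-2\geq1$. Now apply
Theorem~\ref{thm:positive}.
\end{proof}

\end{document}
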